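\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{plaintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Lip}{\mathrm{L}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\dn}[1]{\|#1\|^*_{\BL}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title{A short proof of well-posedness for measure-valued mass evolution
with stopped flow and solution-dependent velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

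\begin{abstract}
We give a short, self-contained proof of the theorem of Evers, Hille and
Muntean \cite{EHM16} that Euler approximations of a measure-valued continuity
equation on $[0,1]$, with solution-dependent velocity and flow stopped at the
boundary, converge to a limit that does not depend on the time partitions.
Up to an error of second order, the stopped flow is an explicit Euler step
followed by the projection onto $[0,1]$. This leads to one differential
inequality for the distance between any two approximations. Existence,
uniqueness, the rate of convergence and continuous dependence on initial data
all follow from it. The initial measure may be signed.
\end{abstract}

\section{Introduction}
Evolution equations for measures describe individuals and densities in one
framework, and are widely used for structured populations \cite{GLMC10,CCC13}
and crowds \cite{CPT14}. On a bounded domain one has to decide what happens to
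mass that arrives at the boundary. In the model of Evers, Hille and Muntean
\cite{EHM15,EHM16} it stays there for as long as the velocity points outwards,
while a source or sink continues to act on it. Formally, the equation on
$[0,1]$ is
\begin{equation}\label{eq:main}
\frac{\partial}{\partial t}\mu_t+\frac{\partial}{\partial x}\bigl(v[\mu_t]\,\mu_t\bigr)=f\cdot\mu_t ,
\end{equation}
where $f$ is a Lipschitz function and the velocity $v[\mu]$ depends on the
measure $\mu$, for example through a convolution. Nothing is assumed about the
sign of the velocity at the endpoints.

The linear problem was solved in \cite{EHM15}. In \cite{EHM16}, solutions of
\eqref{eq:main} are constructed by freezing the velocity on each subinterval of
a time partition and letting the mesh size tend to zero. The convergence proof
rests on a chain of Gronwall estimates for the stopped flow and for the linear
solution operator. These are combined through three cases for the relative
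position of two partitions and two nested inductions. The later paper
\cite{Eve16} quotes this theorem and shows that the limit is a weak solution.

Related equations have been treated by other methods. In the whole space there
are Euler schemes \cite{PR13}, also for signed measures \cite{PRT19}, and fixed
point arguments \cite{CCC13}. The fixed point theory on Polish spaces in
\cite{DGMS23} is formulated for flows of bi-Lipschitz homeomorphisms, whereas a
stopped flow is in general not injective. Mass-preserving interaction equations
of gradient type on domains with boundary are studied in \cite{CSW16}.

Our aim is a simpler proof of the results of \cite{EHM16}. We differentiate the
distance between two approximations in time. At a given instant each of them
follows one fixed velocity, so the relative position of the partitions is
irrelevant. Moreover, only the first-order behaviour of the stopped flow can
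enter the derivative. To first order, the flow of a field $u$ over a time $h$ is
\[
x\mapsto\pi\bigl(x+h\,u(x)\bigr),
\]
where $\pi$ is the projection onto $[0,1]$. The dependence of this map on $x$
and on $u$ can be read off directly. We therefore need no Lipschitz estimate for
the flow itself in either variable.

The ingredients are not new. Comparing two curves in a metric space through a
differential inequality is the basic device of Aubin's mutational equations
\cite{Aub99}; it was applied to equations for measures by Lorenz \cite{Lor10}
and by Gwiazda, Lorenz and Marciniak-Czochra \cite{GLMC10}. The projected step
is that of Moreau's catching-up algorithm \cite{Mor77}, and Colombo and Guerra
use it, with the same Lipschitz bound, for constrained ordinary differential
equations \cite[\S3.2]{CG09}. The explicit formula for the linear problem comes
from \cite[Proposition 3.3]{EHM15}. Our contribution is the way in which they
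are combined in Lemmas \ref{lem:step} and \ref{lem:compare}. No result of these
works is assumed: we use only the Riesz representation theorem and elementary
facts about Lipschitz functions and ordinary differential equations.

In informal terms, we prove the following.

\begin{plaintheorem}
The distance between two Euler approximations is at most a constant times the
sum of their mesh sizes and of their initial distance. Hence all approximations
with the same initial measure have one common limit, which exists for all time
and is a Lipschitz function of that measure on sets of bounded total variation.
\end{plaintheorem}

We deal with prescribed velocities in \S\ref{sec:prelim}. The precise results
are stated in \S\ref{sec:results} and proved in \S\ref{sec:proofs}. In
\S\ref{sec:disc} we compare the two proofs and indicate the limits of the method.

\section{Preliminaries}\label{sec:prelim}
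This section fixes the notation and proves what we need about the linear problem.

\subsection{Measures and norms}\label{sec:measures}
Let $\CM$ be the space of finite signed Borel measures on $[0,1]$ and $\CM^+$ its
positive cone. We write $\pair{\mu}{\phi}:=\int\phi\,d\mu$, and $\Phi\#\mu$ for
the push-forward, so that $\pair{\Phi\#\mu}{\phi}=\pair{\mu}{\phi\circ\Phi}$. The
space $\BL$ of Lipschitz functions on $[0,1]$ has the norm
$\|\phi\|_\BL:=\|\phi\|_\infty+|\phi|_\Lip$, where $|\phi|_\Lip$ is the Lipschitz
constant. It satisfies $\|\phi\psi\|_\BL\leqs\|\phi\|_\BL\|\psi\|_\BL$. Put
\[
\dn{\mu}:=\sup_{\phi\in\BL,\ \|\phi\|_\BL\leqs1}\pair{\mu}{\phi},\qquad
\|\mu\|_\TV:=\sup_{\phi\in\BL,\ \|\phi\|_\infty\leqs1}\pair{\mu}{\phi}.
\]
The second expression is the total variation norm, because $\BL$ is dense in
$C([0,1])$. Continuity and convergence in $\CM$ always refer to $\dn{\cdot}$.

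The sets $B_R:=\{\mu\in\CM:\|\mu\|_\TV\leqs R\}$ and $B_R\cap\CM^+$ are complete
for $\dn{\cdot}$. Indeed, a Cauchy sequence in $B_R$ converges in the dual space
$\BL^*$ to a functional $\ell$ with $|\ell(\phi)|\leqs R\|\phi\|_\infty$. By
density and the Riesz theorem, $\ell$ is a measure in $B_R$, and it is positive
if the terms of the sequence are.

\subsection{The stopped flow as a projection}\label{sec:flow}
Let $u\in\BL$. The \emph{stopped flow} $t\mapsto\Phi^u_t(x)$ follows the solution
of $\dot z=u(z)$, $z(0)=x$, for as long as that solution can be continued in
$[0,1]$. Afterwards it rests at the endpoint it has reached. Uniqueness for the
differential equation gives $\Phi^u_{t+s}=\Phi^u_t\circ\Phi^u_s$. We drop the
superscript when only one velocity is present.

The projection $\pi(y):=\min(1,\max(0,y))$ is $1$-Lipschitz on $\R$. Hence, for
$h\geqs0$, the \emph{projected step} $E^u_h(x):=\pi(x+h\,u(x))$ satisfies
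\begin{equation}\label{eq:E}
|E^u_h|_\Lip\leqs1+h\,|u|_\Lip,\qquad
\|E^u_h-E^w_h\|_\infty\leqs h\,\|u-w\|_\infty\qquad(u,w\in\BL).
\end{equation}

\begin{lemma}\label{lem:flow}
The map $(t,x)\mapsto\Phi_t(x)$ is continuous, and for all $s,t,h\geqs0$
\begin{equation}\label{eq:flow}
\|\Phi_t-\Phi_s\|_\infty\leqs\|u\|_\infty\,|t-s|,\qquad
\|\Phi_h-E_h\|_\infty\leqs|u|_\Lip\,\|u\|_\infty\,h^2 .
\end{equation}
\end{lemma}

\begin{proof}
We claim that
\[
\Phi_t(x)=\pi(y_t),\qquad\text{where}\quad y_t:=x+\int_0^tu(\Phi_s(x))\,ds .
\]
Until the particle is stopped, $y_t=\Phi_t(x)\in[0,1]$. If it is stopped at $1$,
then $u(1)>0$, so from then on $y_t\geqs1$ and $\pi(y_t)=1$. The endpoint $0$ is
symmetric, and the claim follows. Thus $y$ solves the Lipschitz equation
$\dot y=u(\pi(y))$, $y_0=x$, which gives continuity. The first bound holds
because $|\dot y|\leqs\|u\|_\infty$. It implies the second, since
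\[
|\Phi_h(x)-E_h(x)|\leqs|y_h-x-h\,u(x)|\leqs\int_0^h|u|_\Lip\,|\Phi_s(x)-x|\,ds .\qedhere
\]
\end{proof}

\subsection{The solution for prescribed velocity}\label{sec:linear}
From now on $f\in\BL$ is fixed and $F:=\|f\|_\infty$. For $u\in\BL$, put
$P_t\nu:=\Phi^u_t\#\nu$.

\begin{definition}[{\cite[Definition 2.4]{EHM15}}]
A continuous, $\|\cdot\|_\TV$-bounded curve $\mu:[0,T]\to\CM$ is a \emph{mild
solution} with velocity $u$ and initial value $\nu\in\CM$ if
\begin{equation}\label{eq:voc}
\mu_t=P_t\nu+\int_0^tP_{t-s}(f\cdot\mu_s)\,ds\qquad(0\leqs t\leqs T),
\end{equation}
with a Bochner integral in $\BL^*$.
\end{definition}

\begin{lemma}\label{lem:Q}
There is exactly one mild solution. It is $t\mapsto Q^u_t\nu$, where
\begin{equation}\label{eq:Q}
\pair{Q^u_t\nu}{\phi}:=\pair{\nu}{W_t\cdot(\phi\circ\Phi_t)},\qquad
W_t(x):=\exp\int_0^tf(\Phi_s(x))\,ds .
\end{equation}
The operators $Q^u_t$ form a semigroup and preserve positivity. For
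$0\leqs s\leqs t$,
\begin{equation}\label{eq:Qbounds}
\|Q^u_t\nu\|_\TV\leqs e^{Ft}\|\nu\|_\TV,\qquad
\dn{Q^u_t\nu-Q^u_s\nu}\leqs e^{Ft}\|\nu\|_\TV\,(F+\|u\|_\infty)\,(t-s).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:Q} defines the measure $\Phi_t\#(W_t\cdot\nu)$. Positivity and
\eqref{eq:Qbounds} follow from $0<W_t\leqs e^{Ft}$,
$|\partial_tW_t|\leqs Fe^{Ft}$ and the first bound in \eqref{eq:flow}. The
semigroup property follows from $W_{t+s}=W_s\cdot(W_t\circ\Phi_s)$. Next,
\[
\pair{P_{t-s}(f\cdot Q_s\nu)}{\phi}
=\pair{\nu}{W_s\cdot(f\circ\Phi_s)\cdot(\phi\circ\Phi_t)}
=\pair{\nu}{\partial_sW_s\cdot(\phi\circ\Phi_t)} .
\]
This is continuous in $s$, uniformly for $\|\phi\|_\BL\leqs1$, and its integral
over $[0,t]$ is $\pair{Q_t\nu-P_t\nu}{\phi}$. So \eqref{eq:voc} holds.

The difference $\sigma$ of two mild solutions satisfies
$\pair{\sigma_t}{\phi}=\int_0^t\pair{\sigma_s}{f\cdot(\phi\circ\Phi_{t-s})}ds$
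for $\phi\in\BL$. By induction,
$\|\sigma_t\|_\TV\leqs\frac{(Ft)^n}{n!}\sup_s\|\sigma_s\|_\TV$ for every $n$, so
$\sigma=0$.
\end{proof}

The next lemma is the only stability estimate for $Q$ that we shall use.

\begin{lemma}[One short step]\label{lem:step}
Fix $u,w\in\BL$ and $\mu,\nu\in\CM$. As $h\downarrow0$,
\[
\dn{Q^u_h\mu-Q^w_h\nu}\leqs\bigl(1+h\,|u|_\Lip+h\,\|f\|_\BL\bigr)\dn{\mu-\nu}
+h\,\|\nu\|_\TV\,\|u-w\|_\infty+O(h^2).
\]
\end{lemma}

\begin{proof}
Let $\|\phi\|_\BL\leqs1$. All error terms below are uniform in $\phi$ and in
$x\in[0,1]$. By \eqref{eq:flow} we have $W_h=1+hf+O(h^2)$, and
$\phi\circ\Phi_h$ equals both $\phi+O(h)$ and $\phi\circ E_h+O(h^2)$. Therefore
\[
W_h\cdot(\phi\circ\Phi_h)=\phi\circ E_h+hf\phi+O(h^2).
\]
Inserting this in \eqref{eq:Q}, once for $u$ and once for $w$, we obtain
\[
\pair{Q^u_h\mu-Q^w_h\nu}{\phi}
=\pair{\mu-\nu}{\phi\circ E^u_h+hf\phi}
+\pair{\nu}{\phi\circ E^u_h-\phi\circ E^w_h}+O(h^2).
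\]
By \eqref{eq:E}, the first test function on the right has $\BL$-norm at most
$1+h|u|_\Lip+h\|f\|_\BL$, and the second has supremum norm at most
$h\|u-w\|_\infty$. Take the supremum over $\phi$.
\end{proof}

\section{Solution-dependent velocities: main results}\label{sec:results}
Throughout the rest of the paper the velocity satisfies the hypothesis of
\cite[Assumption 3.1]{EHM16}.

\begin{assumption}\label{ass:v}
To each $\mu\in\CM$ is assigned a field $v[\mu]\in\BL$. For every $R>0$ there are
constants $K_R,L_R,M_R\geqs0$ such that, whenever $\mu,\nu\in B_R$,
\[
\|v[\mu]\|_\infty\leqs K_R,\qquad|v[\mu]|_\Lip\leqs L_R,\qquad
\|v[\mu]-v[\nu]\|_\infty\leqs M_R\,\dn{\mu-\nu}.
\]
\end{assumption}

Let $\alpha=\{0=t_0<\dots<t_N=T\}$ be a partition of $[0,T]$, with mesh size
$|\alpha|:=\max_j(t_{j+1}-t_j)$. The \emph{Euler approximation} $\mu^\alpha$ with
initial value $\mu_0\in\CM$ is given by
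\begin{equation}\label{eq:euler}
\mu^\alpha_0:=\mu_0,\qquad
\mu^\alpha_t:=Q^{v_j}_{t-t_j}\,\mu^\alpha_{t_j}\quad\text{for }t_j<t\leqs t_{j+1},
\qquad v_j:=v[\mu^\alpha_{t_j}].
\end{equation}
We give $C([0,T];\CM)$ the metric $\sup_{t\in[0,T]}\dn{\mu_t-\nu_t}$.

\begin{definition}[{cf.\ \cite[Definition 3.8]{EHM16}}]\label{def:mild}
A \emph{mild solution} of \eqref{eq:main} on $[0,T]$ with initial value $\mu_0$ is
a limit in $C([0,T];\CM)$ of a subsequence of $(\mu^{\alpha_k})_k$, for some
partitions $\alpha_k$ with $|\alpha_k|\to0$.
\end{definition}

In \cite{EHM16} the mesh sizes are also required to be nonincreasing. This gives
the same solutions, as one sees by passing to a further subsequence.

Given $T>0$ and a bound $\tilde R>0$ for the total variation of the initial data,
we set
\[
R:=\tilde R\,e^{FT},\qquad\Lambda:=R\,(F+K_R),\qquad
a:=L_R+\|f\|_\BL+R\,M_R,\qquad b:=R\,M_R\,\Lambda .
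\]
For positive initial data, the three statements below contain Theorem 3.10,
Corollary 3.11 and Theorem 3.12 of \cite{EHM16}.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
For every $\mu_0\in B_{\tilde R}$ there is exactly one mild solution $\mu$ of
\eqref{eq:main} on $[0,T]$ with initial value $\mu_0$. Every partition $\alpha$
satisfies
\begin{equation}\label{eq:rate}
\sup_{t\in[0,T]}\dn{\mu^\alpha_t-\mu_t}\leqs b\,T\,e^{aT}\,|\alpha| .
\end{equation}
In particular, $\mu^{\alpha_k}\to\mu$ for every sequence of partitions with
$|\alpha_k|\to0$. If $\mu_0\in\CM^+$, then $\mu$ and all $\mu^\alpha$ belong to
$C([0,T];\CM^+)$.
\end{theorem}

\begin{corollary}[Solutions for all time]\label{cor:global}
For every $\mu_0\in\CM$ there is exactly one curve $\mu:[0,\infty)\to\CM$ whose
restriction to each interval $[0,T]$ is a mild solution with initial value $\mu_0$.
\end{corollary}

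\begin{theorem}[Dependence on initial data]\label{thm:dep}
The mild solutions $\mu,\nu$ with initial values $\mu_0,\nu_0\in B_{\tilde R}$
satisfy
\[
\sup_{t\in[0,T]}\dn{\mu_t-\nu_t}\leqs e^{aT}\,\dn{\mu_0-\nu_0}.
\]
\end{theorem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dep}, and of Corollary \ref{cor:global}}\label{sec:proofs}
All three results come from one comparison, in which both the partitions and the
initial values may differ.

\begin{lemma}\label{lem:compare}
Let $\alpha,\beta$ be partitions of $[0,T]$ and let $\mu_0,\nu_0\in B_{\tilde R}$.
The Euler approximations $\mu^\alpha$ and $\nu^\beta$ belong to $C([0,T];B_R)$, and
\begin{equation}\label{eq:compare}
\dn{\mu^\alpha_t-\nu^\beta_t}\leqs
e^{at}\Bigl(\dn{\mu_0-\nu_0}+b\,t\,\bigl(|\alpha|+|\beta|\bigr)\Bigr)
\qquad(0\leqs t\leqs T).
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:Qbounds}, applied on successive subintervals, gives
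$\|\mu^\alpha_t\|_\TV\leqs\tilde Re^{Ft}\leqs R$. The second then shows that
$\mu^\alpha$ is $\Lambda$-Lipschitz on each closed subinterval, hence on $[0,T]$.
The same holds for $\nu^\beta$. In particular, the real function
$d(t):=\dn{\mu^\alpha_t-\nu^\beta_t}$ is Lipschitz.

Fix a time $t\in(0,T)$ at which $d$ is differentiable. Let $r$ and $s$ be the last
points of $\alpha$ and of $\beta$ in $[0,t]$, and put $u:=v[\mu^\alpha_r]$ and
$w:=v[\nu^\beta_s]$. By the semigroup property,
$\mu^\alpha_{t+h}=Q^u_h\mu^\alpha_t$ and $\nu^\beta_{t+h}=Q^w_h\nu^\beta_t$ for
small $h>0$. Lemma \ref{lem:step} therefore gives
\[
d'(t)\leqs\bigl(L_R+\|f\|_\BL\bigr)\,d(t)+R\,\|u-w\|_\infty .
\]
Since $t-r\leqs|\alpha|$ and $t-s\leqs|\beta|$, we also have
\[
\|u-w\|_\infty\leqs M_R\,\dn{\mu^\alpha_r-\nu^\beta_s}
\leqs M_R\Bigl(d(t)+\Lambda\,\bigl(|\alpha|+|\beta|\bigr)\Bigr).
\]
Thus $d'\leqs a\,d+b\,(|\alpha|+|\beta|)$ almost everywhere. Multiplying by
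$e^{-at}$ and integrating, we obtain \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\nu_0=\mu_0$ and choose partitions $\beta_k$ with $|\beta_k|\to0$. By
\eqref{eq:compare}, $(\mu^{\beta_k})_k$ is a Cauchy sequence in $C([0,T];B_R)$,
which is complete by \S\ref{sec:measures}. Its limit $\mu$ is a mild solution.
For any partition $\alpha$, taking $\beta=\beta_k$ in \eqref{eq:compare} and
letting $k\to\infty$ gives \eqref{eq:rate}. Hence every sequence or subsequence
in Definition \ref{def:mild} converges to $\mu$, which proves uniqueness. If
$\mu_0\in\CM^+$, all approximations take values in the closed set $B_R\cap\CM^+$
by Lemma \ref{lem:Q}, and so does $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Let $0<T_1<T_2$, and use partitions of $[0,T_2]$ that contain $T_1$. Their Euler
approximations restrict to Euler approximations on $[0,T_1]$. By Theorem
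\ref{thm:main}, the mild solution on $[0,T_2]$ therefore restricts to the one on
$[0,T_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dep}]
Let $|\alpha|,|\beta|\to0$ in \eqref{eq:compare}.
\end{proof}

\section{Discussion}\label{sec:disc}
We close by identifying which parts of the original argument have become
unnecessary, and what remains outside the reach of ours.

\subsection{Comparison with the original proof}
In \cite{EHM16}, the dependence of $P_t$ and $Q_t$ on the measure and on the
velocity is estimated over time intervals of finite length (Lemmas 2.1(ii), 2.2,
2.8(ii) and 2.10, and Corollary 2.9 there). Here these estimates are replaced by
Lemma \ref{lem:step}. Its remainder need not be tracked, because it disappears on
differentiating at a fixed time. The three cases and two inductions of
\cite[Lemma 4.1]{EHM16} are replaced by the inequalities $t-r\leqs|\alpha|$ and
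$t-s\leqs|\beta|$. Finally, \eqref{eq:compare} holds for any two partitions and
any two initial values. So there is no need to interlace sequences of partitions
for uniqueness, or to run another recursion for continuous dependence.

\subsection{Partitions and the rate of convergence}
The first order in \eqref{eq:rate} is also implicit in \cite[Lemma 4.1]{EHM16},
and it cannot be improved. Take $f=0$, $v[\mu]\equiv-\int y\,d\mu(y)$,
$\mu_0=\delta_1$ and $T=1$. With $N$ equal subintervals, the approximation at
time $1$ is the Dirac measure at $(1-1/N)^N$, so $\mu_1=\delta_{1/e}$. The test
function $x/2$ shows that the error is at least
$\frac12\bigl(e^{-1}-(1-1/N)^N\bigr)\sim1/(4eN)$.

\subsection{Limitations and future directions}
Lemma \ref{lem:step} uses $\|f\|_\BL$. It therefore says nothing about the
discontinuous $f$ discussed in \cite[\S5.1]{EHM16}.

In higher dimensions, stopping and projecting are different rules. Near a flat
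piece $\{x_2=0\}$ of the boundary of a planar domain lying above it, the constant
field $(1,-\varepsilon)$ stops a boundary particle at once, while
$(1,\varepsilon)$ moves it with speed at least $1$. The stopped flow is thus not
continuous in the velocity. On the other hand, \eqref{eq:E} holds for the
nearest-point projection onto any closed convex set. This suggests that the
natural setting for an extension of the proof is that of particles which slide
along the boundary, as in \cite{CSW16}. We do not carry this out here.

\end{document}
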